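\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\setlist[enumerate]{label=(\alph*),noitemsep,topsep=2pt}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{subproof}{\begin{proof}\renewcommand{\qedsymbol}{$\lhd$}}{\end{proof}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}

\title{The fat minor conjecture holds for all wheels}
\author{Claude}
\date{Autonomous unpublished manuscript}

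\begin{document}
\maketitle

\begin{abstract}
For $k\ge 3$, let $W_k$ be the wheel with $k$ spokes. We prove that every finite connected graph $G$ with no $K$-fat $W_k$-minor admits a $(cK,c)$-quasi-isometry to a graph $F$ with no $W_k$-minor, where $c$ depends only on $k$. This establishes the fat minor conjecture of Georgakopoulos and Papasoglu for an infinite family of $3$-connected graphs. The only $3$-connected case known before was $K_4=W_3$ (Albrechtsen, Jacobs, Knappe and Wollan [\textsc{Combinatorica}, 2025]), and the conjecture is false for the octahedron.

In fact, every $3$-connected minor of $F$ is a $K$-fat minor of $G$. Hence the coarse grid conjecture holds for wheels, and the coarse Kuratowski conjecture holds for graphs that exclude a fat wheel. The proof combines layering partitions with a recursion along separators that consist of two sets of bounded diameter.
\end{abstract}

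\section{Introduction}

All graphs in this paper are finite and unweighted.

Does a graph that shows no $H$-minor at large scale resemble a graph with no $H$-minor at all? Georgakopoulos and Papasoglu~\cite{GP} made this precise using \emph{fat minors} and \emph{quasi-isometries} (see Section~\ref{sec:prelim}). Their \emph{fat minor conjecture} has driven much of coarse graph theory.

\begin{conjecture}[\cite{GP}]\label{conj}
For every graph $H$ and every $K$ there are $M$ and $A$ such that every graph with no $K$-fat $H$-minor admits an $(M,A)$-quasi-isometry to a graph with no $H$-minor.
\end{conjecture}

The conjecture fails in general~\cite{DHIM}. It fails for the octahedron $K_{2,2,2}$~\cite{ADGsmall}, and excluding a fat grid does not even force a quasi-isometry to a graph of bounded treewidth~\cite{AD}. The problem is therefore to find the graphs $H$ for which it holds. These include cycles and stars~\cite{GP}, $K_{2,3}$~\cite{CDNRV}, $K_4^-$~\cite{FP}, $K_4$~\cite{AJKW}, every $K_{2,t}$~\cite{ADG}, and disjoint unions of cycles~\cite{ABBD}.

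Our starting point is the work of Chakraborty and Vax\`es~\cite{CV}, who showed that for $K_{2,t}$ the distortion can be made additive. They turn a graph partition of a special kind into an additive quasi-isometry, and they point out that the existence of such a partition is unknown already for fans. We address the existence problem that comes before any question of additivity, namely Conjecture~\ref{conj} itself. To our knowledge, $K_4$ is the only $3$-connected graph for which it has been proved.

\begin{question}\label{quest}
Does Conjecture~\ref{conj} hold for any other $3$-connected graph? Does it hold for infinitely many?
\end{question}

We answer both parts positively. We first recall the methods that we build on.

\paragraph*{Graph partitions}
If the vertices of $G$ are partitioned into sets of bounded diameter, then $G$ is quasi-isometric to the quotient. Albrechtsen, Distel and Georgakopoulos~\cite{ADG} settled the case of $K_{2,t}$ by growing a partition so that a forbidden minor in the quotient would lift to a fat minor of $G$. We use such a lifting as well. However, a graph with no fat wheel may contain arbitrarily large fat fans and ladders, and we lift only suitable portions of the quotient.

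\paragraph*{Layering partition}
The layering partition~\cite{BCD,CD} splits each sphere around a root into clusters, which are arranged in a tree. It is a main tool of \cite{CDNRV} and \cite{CV}. Balig\'acs et al.~\cite{BBCPP} used its clusters of small diameter as coarse cut vertices and obtained a coarse block-cut tree; see also~\cite{AG}. We use this idea twice: in $G$, and in the graph left after deleting a large ball.

\paragraph*{Separators made of two balls}
For $K_4$, Albrechtsen, Jacobs, Knappe and Wollan~\cite{AJKW} repeatedly extend a partial decomposition into components that attach to one or two balls. Our recursion has the same outline. For larger wheels it must also find the $3$-connected parts of $G$. These can be arbitrarily large, as $K_{3,n}$ shows. The natural tool, Menger's theorem for three paths, has no coarse analogue~\cite{NSS}.

\paragraph*{Our results}
Call a connected graph $G$ \emph{$s$-robust} if, for every vertex $v$, all vertices at distance more than $10s$ from $v$ lie in one component of the graph obtained by deleting the ball of radius $s$ around $v$. This is a coarse form of $2$-connectivity. Most of our work goes into the following partition theorem.

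\begin{theorem}\label{thm:partition}
For all $k\ge3$ and $K\ge1$ there are $s\geq 2$ and $\Delta$ such that every $s$-robust graph $G$ with no $K$-fat $W_k$-minor has a partition into sets of diameter at most $\Delta$ for which every $3$-connected minor of the quotient is a $K$-fat minor of $G$.
\end{theorem}

From it we derive our main result.

\begin{theorem}\label{thm:main}
For every $k\ge3$ there is $c$ such that the following holds for all $K\ge1$. Every connected graph $G$ with no $K$-fat $W_k$-minor admits a $(cK,c)$-quasi-isometry to a graph $F$ all of whose $3$-connected minors are $K$-fat minors of $G$. In particular, $F$ has no $W_k$-minor.
\end{theorem}

\paragraph*{Overview of the proof.}
We maintain a partial partition, called a \emph{skeleton}, in which each uncovered component attaches to two small sets, its \emph{terminals}. We then extend the skeleton into one component. In the quotient this is a $2$-sum, which creates no new $3$-connected minor. The danger is that the terminals grow at each step.

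Lemma~\ref{lem:shrink} prevents this. It covers a ball $O$ of any large radius by a skeleton whose terminals have diameter \emph{independent of that radius}, except at components that attach only close to $O$. We take $O$ around the larger of the two terminals. The other terminal may grow, but it is then the larger one at the next step.

To prove Lemma~\ref{lem:shrink}, we split $G-O$ into coarse blocks. We show that each block falls apart after boundedly many rounds of removing balls (Lemma~\ref{lem:rank}). Otherwise, an ear decomposition yields a locally quasi-geodesic cycle through many vertices of the block that each have three diverging routes to $O$. Two small balls cannot separate these vertices from each other, and this forces a fat wheel (Lemma~\ref{lem:cycle}). As the number of rounds is bounded, the removed balls can be merged into the branch sets of a fat model (Lemma~\ref{lem:gateskeleton}).

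\paragraph*{Consequences}
Graphs with no $W_k$-minor have bounded treewidth~\cite{RS}, and $K_5$ and $K_{3,3}$ are $3$-connected. So Theorem~\ref{thm:main} gives the following cases of the coarse grid conjecture and of the coarse Kuratowski conjecture of~\cite{GP}.

\begin{corollary}\label{cor}
Let $G$ be a connected graph with no $K$-fat $W_k$-minor. Then $G$ admits a $(cK,c)$-quasi-isometry to a graph whose treewidth is bounded in terms of $k$. If $G$ also has no $K$-fat $K_5$-minor and no $K$-fat $K_{3,3}$-minor, this graph can be chosen planar.
\end{corollary}

\section{Preliminaries}\label{sec:prelim}

For a vertex or vertex set $X$ of a graph $G$, let $B(X,t)$ be the set of vertices at distance at most $t$ from $X$. Let $N(X)$ be the set of vertices outside $X$ with a neighbour in $X$. Distances $d$ and diameters are measured in $G$ unless another graph is named. A \emph{geodesic} is a shortest path. We often identify a subgraph with its vertex set. The wheel $W_k$ consists of a $k$-cycle and a vertex adjacent to all of it.

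\subsection{Fat minors, quasi-isometry, and graph partitions}

A \emph{$K$-fat model} of $H$ in $G$ assigns a connected subgraph of $G$ to each vertex of $H$ (a \emph{branch set}) and to each edge of $H$ (a \emph{branch path}). The subgraph of an edge meets the subgraphs of its ends, and every other pair of these subgraphs is at distance at least $K$. If such a model exists, $H$ is a \emph{$K$-fat minor} of $G$.

An \emph{$(M,A)$-quasi-isometry} from $G$ to $F$ is a map $\varphi\colon V(G)\to V(F)$ such that
\[M^{-1}d_G(x,y)-A\le d_F(\varphi(x),\varphi(y))\le Md_G(x,y)+A\]
for all $x,y$, and every vertex of $F$ is within distance $A$ of the image. The \emph{quotient} of a partition of $V(G)$ has the parts as vertices, two parts being adjacent if an edge of $G$ joins them.

From now on we fix $k$, $K$, and a set $\cH$ of $3$-connected graphs with $W_k\in\cH$. A graph is \emph{$\cH$-free} if it has no minor in $\cH$. It is \emph{admissible} if it is connected and has no $K$-fat minor in $\cH$. A \emph{constant} is a number that depends only on $k$ and $K$. The following facts are standard; for (b), take preimages of a model.

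\begin{observation}\label{obs}\leavevmode
\begin{enumerate}
\item A minor of a $K$-fat minor of $G$ is a $K$-fat minor of $G$.
\item Admissibility is preserved by contracting connected sets and by passing to isometric subgraphs.
\item Gluing two $\cH$-free graphs along a vertex or an edge gives an $\cH$-free graph.
\end{enumerate}
\end{observation}

We need two results on ordinary minors.

\begin{theorem}[Dirac~\cite{Dirac}]\label{thm:dirac}
For every $m$, every $2$-connected graph with a sufficiently long path has a cycle of length at least $m$.
\end{theorem}

\begin{theorem}[Ding, Dziobiak and Wu~\cite{DDW}; see also {\cite[Corollary 7.4]{Krill}}]\label{thm:ddw}
For every $k$, every $3$-connected graph with a sufficiently long path has a $W_k$-minor.
\end{theorem}

\subsection{Layering partition and gates}

Let $\Gamma$ be a connected graph with root $b$, and let $s\ge2$. In this subsection distances are measured in $\Gamma$. The \emph{level} of $x$ is $\lev(x)=d(b,x)$. Let $\Omega$ be a component of the graph induced by the vertices of level at least $j$. We put $\lev(\Omega)=j$, and call the vertices of $\Omega$ of level $j$ a \emph{cluster}. The clusters form the \emph{layering partition}, whose quotient is a tree~\cite{BCD,CD}.

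If the cluster of $\Omega$ has diameter at most $8s$, we call $\Omega$ an \emph{$s$-gate} and its cluster its \emph{door}. The graph $\Gamma$ is itself a gate, and any two gates are nested or disjoint. The \emph{core} $Y$ of a gate $\Omega$ is the set of its vertices that lie in no smaller gate. It contains the door, and any path that descends the levels from $Y$ to the door stays in $Y$.

The \emph{pieces} of $\Omega$ are the maximal gates properly contained in $\Omega$, together with $\Gamma-\Omega$ if this is non-empty. The door of $\Gamma-\Omega$ is defined to be $N_\Gamma(\Omega)$. The pieces partition $V(\Gamma)\setminus Y$, and every edge leaving a piece joins its door to $Y$. The door of a piece has diameter at most $9s$, and each of its vertices has a neighbour in $Y$.

The next lemma is a form of the coarse block-cut tree theorem of~\cite{BBCPP}. We include its short proof.

\begin{lemma}\label{lem:gate}
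Let $p\in V(\Gamma)$. Any two vertices in the core of an $s$-gate $\Omega$ that are at distance more than $3s$ from $p$ are joined by a path in $\Gamma-B(p,s)$.
\end{lemma}
\begin{proof}
We may assume that one of the two vertices, say $x$, has no path to $b$ avoiding $B(p,s)$. Then $\lev(x)\ge j:=\lev(p)+s+1$. Let $\Omega'$ be the component containing $x$ of the vertices of level at least $j$. It avoids $B(p,s)$, so every geodesic from its cluster to $b$ meets $B(p,s)$. Hence this cluster lies in $B(p,3s+1)$, and $\Omega'$ is a gate. As $x$ is in the core of $\Omega$, we get $\Omega\subseteq\Omega'$. So the connected set $\Omega$ avoids $B(p,s)$.
\end{proof}

\subsection{Taut cycles}

A walk $P$, open or closed, is \emph{$(\mu,\ell)$-taut} if any two of its vertices at distance $j<\ell$ in $G$ are at distance at most $\mu j$ along $P$. Taking $j=0$ shows that $P$ is a path or a cycle.

Let $P,Q$ be paths with $d(P,Q)\le\ell$, where the first vertex of $P$ is at distance at least $\ell$ from $Q$. Their \emph{$\ell$-join} follows $P$ up to its first vertex $p$ at distance $\ell$ from $Q$, takes a geodesic $L$ of length $\ell$ to $Q$, and then follows $Q$ to its end.

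\begin{lemma}\label{lem:join}
The $\ell$-join of two $(\mu,2\ell)$-taut paths is $(2\mu+1,\ell)$-taut.
\end{lemma}
\begin{proof}
The retained parts of $P$ and $Q$ are at distance at least $\ell$. Let $x$ be a retained vertex of $P$ and let $y\in L$. Since $d(x,Q)\ge\ell$ and $d(y,Q)=\ell-d(y,p)$, we have $d(y,p)\le d(x,y)$. Hence $d(x,p)\le2d(x,y)$, and the bound follows. The argument for $Q$ is the same.
\end{proof}

\paragraph*{Near and far.}
Lemmas~\ref{lem:cycle} and~\ref{lem:rank} are proved by considering a sequence of counterexamples in which a parameter tends to infinity. Fix a non-principal ultrafilter on the indices. In those two proofs, a vertex, set or number means a sequence of such objects, one from each counterexample, and relations between them are required to hold for almost all indices.

A number is \emph{bounded} if it is at most some fixed integer for almost all indices, and \emph{large} otherwise. Two sets are \emph{near} if their distance is bounded, and \emph{far} otherwise. If a function is bounded at each element of a set, then its maximum is bounded, because the maximum is attained. The same holds for large values and minima. Given finitely many large numbers, there is a large number that is \emph{negligible} compared with them, such as the integer part of the square root of their minimum.

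The following lemma is the only place where a wheel is constructed.

\begin{lemma}\label{lem:cycle}
There are constants $n_0$ and $\rho\ge 2$ with the following property. Let $C$ be a $(7,\rho)$-taut cycle in an admissible graph, let $\sigma\ge\rho$, and let $S$ be a set of $n_0$ vertices of $C$ at pairwise distance more than $2\sigma$. Then there are $p,q\in C$ and $x,y\in S$ such that $d(\{x,y\},\{p,q\})>\sigma$ and $B(\{p,q\},\rho)$ separates $x$ from $y$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:ddw}, choose $m\ge4$ so that every $3$-connected graph with a cycle of length at least $m$ has a $W_k$-minor. Put $n_0=3m+40$, and suppose that there is a counterexample for every $\rho$. Then $\rho$ is large, the vertices of $S$ are pairwise far, and near vertices of $C$ are joined by a subpath of bounded length.

Put $h=\lfloor\rho/100\rfloor$. A \emph{link} consists of a path at distance at least $h$ from $C$ and two \emph{legs}, which are geodesics of length $h$ from the ends of this path to $C$. The \emph{ends} of the link are the ends of its legs on $C$. A link \emph{crosses} a pair $\{p,q\}\subseteq C$ if its ends are far from $p$ and $q$ and lie in different components of $C-\{p,q\}$.

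\begin{claim}\label{cl:cross}
If $C-\{p,q\}$ has two components that each contain at least three vertices of $S$, then some link crosses $\{p,q\}$.
\end{claim}
\begin{subproof}
Each component contains a vertex of $S$ at distance more than $\sigma$ from $p$ and $q$. As we have a counterexample, these two vertices are joined by a path $P$ avoiding $B(\{p,q\},\rho)$. Project each vertex of $P\cap B(C,h)$ to a nearest vertex of $C$. All projections are at distance more than $\rho-h$ from $p$ and $q$. Some two successive vertices of $P\cap B(C,h)$ project to different components. They are not adjacent, since $C$ is taut and $7(2h+1)<\rho-h$. So the subpath of $P$ between them extends to the required link.
\end{subproof}

Consider a finite family of links, each with its two ends far apart. Choose one end from each class of mutually near ends, and call the resulting set $A$. Each link defines a chord of the cyclic order on $A$. We call the family \emph{connected} if the graph that records which of these chords cross is connected. A connected family has the following property.
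\begin{itemize}[topsep=2pt]
\item[$(*)$] Every chord of the circle that has points of $A$ strictly on both sides crosses a chord of the family.
\end{itemize}
Indeed, otherwise the chords with an end strictly on one side would cross none of the remaining chords.

\begin{claim}\label{cl:wheel}
For a connected family we have $|A|<m$.
\end{claim}
\begin{subproof}
Choose a large $t\le h$ that is negligible compared with the distances within $A$. The \emph{body} of a link is its part at distance at least $t$ from $C$. Join any two near bodies by a geodesic. This gives connected sets $D_1,D_2,\dots$ that are pairwise far and at distance at least $t-g$ from $C$, with $g$ bounded. Let $J$ consist of the cycle on $A$ and a vertex $d_i$ for each $D_i$. Join $d_i$ to $u\in A$ if some link with body in $D_i$ has a leg ending near $u$, and select one such leg for each of these edges.

We give a $K$-fat model of $J$. The branch set of $d_i$ is $D_i$. The branch set of $u$ consists of a bounded subpath of $C$ that extends $7K$ steps beyond all ends near $u$, together with the selected legs at $u$ up to distance $t-g-K$ from $C$. The next $g+K$ edges of each selected leg form a branch path. The remaining subpaths of $C$ are the other branch paths. A branch path on a leg is near its own $D_i$ and within distance $2t$ of its own $u$. So it is far from every other subgraph of the model apart from its two branch sets. The remaining conditions follow from the distances to $C$ and from tautness.

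Suppose that $|A|\ge m$. Suppress the vertices $d_i$ of degree two and delete parallel edges. By $(*)$, deleting two vertices leaves the rest of $A$ in one component, so the resulting graph is $3$-connected. It has a $W_k$-minor, contrary to admissibility.
\end{subproof}

\begin{claim}\label{cl:arc}
If the ends of a link $L$ are far apart, then both are near a subpath $I$ of $C$ such that $|I\cap S|\le4$ and no link crosses the pair of ends of $I$.
\end{claim}
\begin{subproof}
Start with the family $\{L\}$. While some link crosses a pair of cyclically consecutive vertices of $A$, add it. By $(*)$ the family stays connected, and $A$ grows. By Claim~\ref{cl:wheel} the process stops with $|A|<m$. Some component of $C-A$ contains three vertices of $S$. Let $I$ be its complement in $C$, and apply Claim~\ref{cl:cross}.
\end{subproof}

Thus every link has a \emph{short side}: the unique subpath of $C$ between its ends with at most six vertices of $S$. A link \emph{covers} the vertices of its short side that are far from its ends.

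We show that each $x\in S$ is joined to an uncovered vertex $p(x)$ by a subpath with at most six vertices of $S$. If $x$ is uncovered, take $p(x)=x$. Otherwise choose a link $L$ whose short side contains $x$ and is as long as possible, and take $I$ from Claim~\ref{cl:arc}. Name the ends of $I$ as $p$ and $p'$ so that $x$ is far from $p'$. A link that covers $p$ does not cross $\{p,p'\}$. Its short side therefore contains all of $I$ except possibly a bounded part at $p'$, and it extends far beyond $p$. This contradicts the choice of $L$. So we may take $p(x)=p$.

Choose $x,y\in S$ with at least $19$ vertices of $S$ between them in each direction. By Claim~\ref{cl:cross}, some link crosses $\{p(x),p(y)\}$. It covers one of these two vertices, a contradiction.
\end{proof}

The constants $n_0$ and $\rho$ are fixed from here on.

\subsection{Skeletons}

\begin{definition}
Let $\cQ$ be a non-empty family of disjoint non-empty vertex sets of a connected graph $G$, called \emph{members}. Its \emph{regions} are the components of $G-\bigcup\cQ$. Its \emph{torso} is the graph on $\cQ$ in which two members are adjacent if an edge of $G$ joins them or some region has a neighbour in both. We call $\cQ$ a \emph{skeleton} if each region has neighbours in at most two members and the torso is $\cH$-free.

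Sets $A_1,A_2$ are \emph{terminals} of a region $X$ if $N(X)=A_1\cup A_2$ and each $A_i$ lies in a single member. The region is \emph{$\beta$-thin} if it has terminals of diameter at most $\beta$.
\end{definition}

A skeleton without regions is a partition with an $\cH$-free quotient. We modify skeletons in two ways. First, let $Z$ be a connected set that meets some member. To \emph{absorb} $Z$ is to replace the members meeting $Z$ by their union with $Z$.

\begin{lemma}\label{lem:absorb}
Absorbing a set $Z$ of diameter at most $\delta$ gives a skeleton. If a new region $X'$ lies in an old region $X$, then $N(X')\subseteq N(X)\cup(Z\cap X)\subseteq B(N(X),\delta)$. If $X$ is $\beta$-thin, then $X'$ is $(\beta+\delta)$-thin.
\end{lemma}
\begin{proof}
If $Z$ meets $X$, then it meets a terminal of $X$, and we add $Z$ to that terminal. This gives the statements about regions. The members meeting $Z$ are connected in the old torso. The new torso is a subgraph of the graph obtained by contracting them.
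\end{proof}

Second, we can insert one skeleton into a region of another.

\begin{lemma}\label{lem:splice}
Let $X$ be a region of a skeleton $\cQ$, with non-empty terminals $A_1\subseteq Q_1$ and $A_2\subseteq Q_2$, where $Q_1,Q_2\in\cQ$. Let $\cP$ be a skeleton of $G[X\cup N(X)]$ with members $P_1\supseteq A_1$ and $P_2\supseteq A_2\cup(N(A_2)\cap X)$. Suppose that $P_1=P_2$, or that the torso of $\cP$ stays $\cH$-free when the edge $P_1P_2$ is added.
\begin{enumerate}
\item Adding $P_1\cap X$ to $Q_1$, and making $P\cap X$ a new member for every other $P\in\cP$, gives a skeleton.
\item If $P_1\supseteq N(A_1)\cap X$, then making $P\cap X$ a new member for every $P\in\cP$ gives a skeleton.
\end{enumerate}
In both cases $X$ is replaced by the regions of $\cP$, which keep their terminals.
\end{lemma}
\begin{proof}
No region of $\cP$ has a neighbour in $A_2$, and in case (b) none has a neighbour in $A_1$. This gives the last statement.

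Take the torso of $\cQ$ and the torso of $\cP$, and make $P_1,P_2$ adjacent if they are distinct. Add the edges $Q_1P_1$ and $Q_2P_2$. Since $Q_1$ and $Q_2$ are equal or adjacent, this graph arises by gluing both torsos to an edge, a triangle or a $4$-cycle. It is $\cH$-free by Observation~\ref{obs}(c), and the new torso is a minor of it.
\end{proof}

\section{Proof of Theorem~\ref{thm:partition}}

Sections~\ref{sec:rank}--\ref{sec:shrink} use the following setting. The graph $G$ is admissible and $r\le R$ are positive integers. Two vertices $a,b$ with $d(a,b)>R+r$ are joined by a path $T$ whose inner vertices have degree two in $G$. In the application, $a$ and $b$ stand for the terminals of a region, and $T$ stands for the rest of the graph.

Put $O=B(a,R)$. Let $\Gamma$ be the component of $G-O$ containing $b$, and let $X_0$ be the component of $G-B(O,r)$ containing $b$. A \emph{gate} is a $\rho$-gate of $\Gamma$ with root $b$. We often use the following fact: a connected set that avoids $O$ and the door of a piece lies either inside or outside that piece.

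\subsection{Removing boundedly many balls}\label{sec:rank}

Fix a gate $\Omega$ that meets $X_0$, and let $Y$ be its core. Since $X_0$ is connected and contains $b$, it contains a vertex $v_0$ of the door of $\Omega$.

A connected set $X\subseteq X_0$ is \emph{finished} if $N(X)$ is covered by two balls of radius $10r$, or if $X$ lies in a piece of $\Omega$. A ball $B(z,t)$ is \emph{legal} if $t\le r/3$ and $d(z,Y)\le r/3$. Finished sets have \emph{rank} $0$. A set $X$ has rank at most $j+1$ if some legal ball $B$ meets $X$ and all components of $X-B$ have rank at most $j$. This is a coarse version of treedepth.

\begin{lemma}\label{lem:rank}
There are constants $n$ and $r_0$ such that, if $r\ge r_0$, every component of $X_0-B(v_0,r/3)$ has rank at most $n$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:dirac}, choose $n_1$ so that every $2$-connected graph with a path of length $n_1$ has a cycle of length at least $n_0+3$. Put $n=n_1^2$. Suppose that there is a sequence of counterexamples with $r\to\infty$, and let $X$ be a component that does not have rank at most $n$.

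To \emph{play} a legal ball $B$ is to replace $X$ by a component of $X-B$. If $B$ misses $X$, nothing changes. By the definition of rank, we can choose the components so that $X$ stays unfinished during any $n$ plays.

\medskip\noindent\textbf{Anchored vertices.}
A vertex $p$ is \emph{deep} if $d(a,p)\le R-\rho$. A vertex $z$ is \emph{anchored} if, for all $p,q$ that are far from $z$ and not deep, some $(z,a)$-path avoids $B(\{p,q\},\rho)$. A vertex near an anchored vertex is anchored. Every $z\in O$ is anchored: a geodesic from $z$ to $a$ enters $B(a,R-2\rho)$ within $2\rho$ steps, and the two balls miss this set.

\medskip\noindent\textbf{Frames.}
A vertex $v$ is a \emph{port} if it comes with a piece $U_v$ whose door is near $v$, and with a \emph{stem}. A stem is a path from a vertex near $v$ to an anchored vertex far from $v$. It has at most its last vertex in $O$, and every vertex outside $O$ that is near the stem is near $v$ or lies in $U_v$.

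A \emph{frame} is a loopless multigraph $J$ of bounded size, realised in $G$ as follows.
\begin{enumerate}[label=(J\arabic*)]
\item One node is the set $O$. The other nodes are vertices near $Y$, each of which is anchored or a port. The nodes are pairwise far.
\item Each edge $vv'$ is realised by a \emph{track}: a path with one end near $v$ and the other near $v'$, which is $(3,\ell)$-taut for some large $\ell$ and has no inner vertex in $O$. A vertex of a track that is near a node or another track is near an end of its own track.
\end{enumerate}
Let $|J|$ be the union of all nodes and tracks. If $v$ is a port and $v'\ne O$ is another node, then no vertex near $v'$ lies in $U_v$. Indeed, $v'$ is near $Y$ and far from both $O$ and the door of $U_v$.

\begin{claim}\label{cl:tripod}
Let $L_1,L_2,L_3$ be walks that start near $z$, end far from $z$, and have at most their last vertices in $O$. Suppose that any two of them are near each other only near $z$. Suppose also that each of them ends at an anchored vertex, or ends near a port $v$ of the frame such that the other two avoid $U_v$. Then $z$ is anchored.
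\end{claim}
\begin{subproof}
Extend each walk of the second kind along the stem of its port. By the definition of a stem and the remark above, this stem is far from the other two walks and from their stems. So a vertex far from $z$ is near at most one extended walk. Given $p,q$ far from $z$, one extended walk is therefore far from both, and it leads to an anchored vertex.
\end{subproof}

We build a frame in rounds $j=0,1,2,\dots$. Whenever we create a node $v\neq O$ in round $j$, we play the legal ball $B(v,r/3^{j+1})$. The ball of round $0$ is $B(v_0,r/3)$, which is already removed. Hence $X$ is always far from all nodes, and $N(X)$ is covered by $B(O,r)$ and these balls. Since $X$ is unfinished, it avoids every piece whose door is near a node other than $O$.

A \emph{foot} is a vertex of $|J|$ that is nearest to some $x\in X$. Let $f$ be a foot of $x$ and let $w\in|J|$. The vertex at distance $t$ from $f$ on an $(x,f)$-geodesic is at distance at least $\max\{t,d(f,w)-t\}$ from $w$. Therefore
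\begin{equation}\label{eq:foot}
\text{every $(x,f)$-geodesic is at distance at least $d(f,w)/2$ from $w$.}
\end{equation}
In particular, a foot that is far from all nodes lies in no $U_v$. At the end of round $j$ we will have:
\begin{itemize}[topsep=2pt]
\item[$(\mathrm I_j)$] every foot is near a node, and some foot is near a node $v_j\ne O$ created in round $j$.
\end{itemize}

\medskip\noindent\textbf{Round $0$.}
The nodes are $O$ and $v_0$, and we make $v_0$ a port. If $\Omega=\Gamma$, then $v_0=b$. We let $U_{v_0}$ be the part of $T$ strictly between $b$ and $O$, and the stem follows $T$ from $b$ to $O$. Now let $\Omega\ne\Gamma$. The unfinished set $X$ lies in $\Omega$, so $\Omega$ is not contained in $T$, and hence it avoids $T$. We let $U_{v_0}=\Gamma-\Omega$. The stem runs in $X_0\cap U_{v_0}$ from the door to $b$, and then along $T$ to $O$. In both cases this is a stem, because $r$ and $R$ are large.

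The only track is a shortest path from the door of $U_{v_0}$ to $O$ within $U_{v_0}\cup O$. A shortcut for it would have to meet both the door and $O$, which are far apart. Together with minimality, this gives (J2).

The track lies in $U_{v_0}\cup O$, so every foot is near a node. Some vertex of $X$ is at distance at most $r/3+1$ from $v_0$, and its feet cannot be near $O$. So $(\mathrm I_0)$ holds.

\medskip\noindent\textbf{Round $j\ge1$, first step: adding an ear.}
As $X$ is unfinished, some vertex of $N(X)$ is at distance more than $10r$ from $v_{j-1}$. So some foot is far from $v_{j-1}$. By $(\mathrm I_{j-1})$ and the connectivity of $X$, there are equal or adjacent vertices $x,y\in X$ with a foot $f_x$ near $v_{j-1}$ and a foot $f_y$ near another node.

Put $D=d(f_x,f_y)$ and $\ell=\lfloor D/10\rfloor$. Let $E$ be the $\ell$-join of an $(f_y,y)$-geodesic and an $(x,f_x)$-geodesic. It is defined by~\eqref{eq:foot}, and it is $(3,\ell)$-taut. Consider the distances from $|J|$ of the two ends of the connecting geodesic. Their sum is at least $D-\ell$ and their difference is at most $\ell$. So both are at least $2D/5$, and the connecting geodesic is far from $|J|$. Thus $E$ is near $|J|$ only near its ends, and we add it as a track.

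Now every foot is near an old node or lies on $E$. The distance from $x$ to the frame has dropped by at least $2D/5$, so the feet of $x$ are far from the old nodes.

\medskip\noindent\textbf{Round $j\ge1$, second step: subdividing the ear.}
We repeat the following while some $x'\in X$ has a foot $f$ that is far from all nodes. This foot lies on a track $e\subseteq E$, with end vertices $u_1,u_2$. Choose $w'\in N(X)$ at distance more than $10r$ from $u_1$ and $u_2$. If $w'\in B(O,r)$, let $w$ be a nearest vertex of $O$. Otherwise let $w$ be a node whose ball contains $w'$.

Let $\Lambda$ be the walk that follows a geodesic from $w$ to $w'$, continues through $X$ to $x'$, and follows a geodesic to $f$. It has at most its first vertex in $O$. By~\eqref{eq:foot} it is far from $u_1$ and $u_2$; let $\delta$ be its distance from them. By (J2), $w$ is far from $e$. Also by (J2), the part of $e$ at distance at least $\delta/2$ from $u_1$ and $u_2$ is far from all nodes. Choose a large $\ell'$ that is negligible compared with these three distances.

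Stop $\Lambda$ at its first vertex at distance $\ell'$ from $e$, and continue along a geodesic to a nearest vertex $z\in e$. Call this walk $\Lambda'$. Its last geodesic is far from all nodes. Since $\Lambda$ meets $X$, we obtain:
\begin{equation}\label{eq:avoid}
\text{if $u_i$ is near a node $v\ne O$, then $\Lambda'$ avoids every piece whose door is near $v$.}
\end{equation}
For each port $v$ we have $f\notin U_v$, so $e$ avoids $U_v$ except possibly near $v$. Hence Claim~\ref{cl:tripod} applies to the reverse of $\Lambda'$ and the two subpaths of $e$ starting at $z$. It shows that $z$ is anchored.

If $z$ is near $Y$, we make it a node and subdivide $e$ there. Otherwise $z$ lies in a piece $U$. One end of $e$, say $u_1$, is near a node other than $O$. By~\eqref{eq:avoid}, $u_1$ is far from the door of $U$. As $u_1$ is near $Y$, it is not in $U$. Let $z'$ be the first vertex of the door of $U$ on the way from $z$ to $u_1$ along $e$. It is far from both ends of $e$, and therefore from all nodes. We make $z'$ a node and subdivide $e$ there. It is a port with piece $U$, whose stem is the subpath of $e$ from $z'$ to $z$.

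In both cases (J1) and (J2) are preserved, and we play the ball around the new node.

Suppose that the second step ends. Then every foot is near a node. If no ball of this round met $X$, then $x$ is still in $X$, and its feet are near new nodes. Otherwise some vertex of $X$ is at distance at most $r/3^{j+1}+1$ from a new node. It is at distance more than $r/3^j$ from all old nodes, so its feet are near new nodes. Thus $(\mathrm I_j)$ holds.

\medskip\noindent\textbf{A long taut cycle.}
We stop when one round has created $n_1$ nodes, or when round $n_1$ is complete. At most $n$ balls have been played. The graph $J$ is $2$-connected, since it arises from an edge by adding ears. It has a path of length $n_1$, either along the last ear or through $v_0,v_1,\dots,v_{n_1}$. So it has a cycle with at least $n_0+3$ nodes. Choose $n_0$ consecutive nodes on this cycle, none of which is $O$ or next to $O$.

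Each chosen node $v$ is anchored. To see this, let $v$ be a port. A track between two nodes other than $O$ avoids each $U_{v'}$ except possibly near $v'$. So Claim~\ref{cl:tripod} applies to the stem of $v$ and the two tracks of the cycle at $v$.

If $O$ is on the cycle, take vertices $u,u'$ at distance $R$ from $a$ that are near the ends of its two tracks at $O$. If $u$ and $u'$ are far, insert one more path between them: the $\lfloor d(u,u')/10\rfloor$-join of a $(u,a)$-geodesic and an $(a,u')$-geodesic. By the computation in the first step, this path is near $G-O$ only near its ends.

We now have a cyclic sequence of paths, each $(3,\ell)$-taut for a large $\ell$. Consecutive paths are near each other only near their junction, and all other pairs are far. Choose a bounded $\ell_0\ge\rho$ that exceeds the gaps at all junctions, and take the $\ell_0$-join at each junction. By Lemma~\ref{lem:join}, this gives a $(7,\rho)$-taut cycle $C$. Let $S$ contain one vertex of $C$ near each chosen node.

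Apply Lemma~\ref{lem:cycle} with a large $\sigma$ that is negligible compared with the distances within $S$. We obtain $y_1,y_2\in S$ and vertices $p,q$ far from them such that $B(\{p,q\},\rho)$ separates $y_1$ from $y_2$. Since $y_1$ and $y_2$ are anchored, one of $p,q$ is deep, say $p$. Then $B(p,\rho)\subseteq O$. A subpath of $C$ between $y_1$ and $y_2$ is far from $O$, so $q$ is far from $O$. Hence $B(q,\rho)$ is a ball of $\Gamma$ or misses $\Gamma$. But $y_1$ and $y_2$ are near $Y$, so Lemma~\ref{lem:gate} joins them by a path avoiding both balls. This contradiction proves the lemma.
\end{proof}

From now on, $r$ is a fixed constant with $r\ge\max\{r_0,100\rho,4K(n+3)\}$. The radius $R\ge r$ remains arbitrary, and no constant depends on it.

\subsection{A skeleton for one gate}

Put $\lambda_j=100^{\,n+4-j}r$ for $0\le j\le n+3$, and $\lambda=\lambda_0$.

\begin{lemma}\label{lem:gateskeleton}
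There is a constant $M_0$ such that, for every gate $\Omega$ meeting $X_0$, the graph $G$ has a skeleton $\cQ_\Omega$ with the following properties. All members are connected, and one of them meets the door of $\Omega$. One member contains $B(O,\lambda)$ and lies in $B(O,M_0)$, and the others have diameter at most $M_0$. Each region $X$ satisfies one of the following.
\begin{enumerate}
\item $X$ is $3\lambda$-thin.
\item $N(X)\subseteq B(O,\lambda)$.
\item $X\subseteq X_0\cap U$ for a piece $U$ of $\Omega$. The set $N(X)\setminus B(O,\lambda)$ lies in one member together with the door of $U$, and it is within distance $\lambda$ of this door in $\Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
We record the balls given by Lemma~\ref{lem:rank} in a rooted tree. The root carries the set $B_{\rm root}=B(O,r)$. Every other node $\tau$ carries a connected set $X_\tau$, a centre $z_\tau$, and a set $B_\tau\subseteq X_\tau$. The only child of the root carries $X_0$, $v_0$ and $X_0\cap B(v_0,r/3)$. Each unfinished component of $X_\tau-B_\tau$ gives a child of $\tau$. This child carries the component, the centre of a legal ball that lowers its rank, and the intersection of that ball with the component.

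For each finished component $X$ of $X_\tau-B_\tau$, we instead attach below $\tau$ a path of two final nodes. They carry $X$, the empty set, and centres chosen as follows.
\begin{enumerate}[label=(\roman*)]
\item If two balls of radius $10r$ cover $N(X)$, choose two centres in $N(X)$ whose balls of radius $20r$ cover $N(X)$.
\item Otherwise $X$ lies in a piece $U$, and we choose both centres in the door of $U$. The non-empty set $N(X)\setminus B(O,r)$ lies within distance $2r/3$ of $Y$. So it lies within distance $r$ of these centres in $\Gamma$.
\end{enumerate}
The tree has depth at most $n+3$. Each $z_\tau$ is within distance $2r$ of $X_\tau$, and within distance $2r$ of a vertex that lies in no finished component.

\medskip\noindent\emph{The members.}
Put $D_{\rm root}=B(O,\lambda)$. Going down the tree, give each node $\tau$ of depth $j\geq 1$ a ball $D_\tau$ with centre $z_\tau$ and radius in $[\lambda_j,2\lambda_j]$. Choose the radius so that, for each ancestor $\nu$, the ball either meets $D_\nu$ or is at distance at least $4K$ from it. This is possible because each ancestor rules out fewer than $4K$ radii.

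Let $\tau,\tau'$ be incomparable nodes with $d(D_\tau,D_{\tau'})<4K$, and let $j$ be the depth of their lowest common ancestor. There is a walk of length at most $5\lambda_{j+1}$ from $X_\tau$ to $X_{\tau'}$ through both centres. It must meet $B_\nu$ for some common ancestor $\nu$. Since $7\lambda_{j+1}+r\le\lambda_j$, both $D_\tau$ and $D_{\tau'}$ lie in $D_\nu$.

Let $\cQ_\Omega$ consist of the components of $G[\bigcup_\tau D_\tau]$. By the last two paragraphs, they are at pairwise distance at least $4K$. To bound their size, discard each $D_\tau$ that lies in the set of an ancestor. Two remaining sets can meet or be adjacent only if their nodes are comparable. The graph recording these contacts therefore has treedepth at most $n+4$, so its paths have fewer than $2^{n+4}$ vertices. This gives the constant $M_0$.

\medskip\noindent\emph{The regions.}
Each $D_\tau$ other than $D_{\rm root}$ meets $X_0$ and has diameter at most $4\lambda_1<\lambda-r$. If it meets $B(O,r)$, it lies in $D_{\rm root}$. So regions outside $X_0$ satisfy (b).

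Any other region $X'$ lies in a finished component $X$. Every $D_\tau$ has a vertex outside $X$. Hence each vertex of $N(X')\cap D_\tau$ is joined to $N(X)$ by a path in $D_\tau$. This path has length at most $\lambda$ if $\tau$ is the root, and at most $4\lambda_1$ otherwise. In case (i) this gives (a). In case (ii), a path starting outside $B(O,\lambda)$ avoids $B(O,r)$, which gives (c). In particular, each region has neighbours in at most two members.

\medskip\noindent\emph{The torso.}
Take $B(Q,K)$ as the branch set of a member $Q$. For each edge $QQ'$ of the torso, take a region adjacent to both members. In this region take a path from $B(Q,K)$ to $B(Q',K)$ with no inner vertex in either set. This path is at distance at least $K$ from the outside of its region, and different edges use different regions. So we have a $K$-fat model of the torso, which is therefore $\cH$-free.
\end{proof}

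\subsection{Shrinking the terminals}\label{sec:shrink}

We now combine the skeletons of different gates. They all share one member, which contains $O$.

\begin{lemma}\label{lem:shrink}
There are constants $\beta\ge2\rho$ and $M\ge r$ such that, if $R\ge M$, then $G$ has a skeleton with the following properties.
\begin{enumerate}
\item One member $Q_a$ satisfies $O\subseteq Q_a\subseteq B(O,M)$, and the others have diameter at most $M$.
\item Some member $Q_b$ contains $B(b,1)$. No member other than $Q_a$ and $Q_b$ meets both $T$ and $G-T$.
\item Each region $X$ is $\beta$-thin or satisfies $N(X)\subseteq B(O,M)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a region $X$ \emph{settled} if it is $6\lambda$-thin or $N(X)\subseteq B(O,4\lambda)$. Call it \emph{pending} if there is a gate $\Omega\ne\Gamma$ with $X\subseteq X_0\cap\Omega$ such that $N(X)\setminus B(O,\lambda)$ lies in one member and has all its levels at most $\lev(\Omega)+\lambda$.

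Put $M_1=2M_0+3\lambda$. We maintain a skeleton that covers $b$ and whose regions are all settled or pending. One member contains $B(O,\lambda)$ and lies in $B(O,M_1)$, and the others have diameter at most $M_1$. We start with $\cQ_\Gamma$.

Let $X$ be a pending region that is not settled, and let $\Omega$ be its gate. Put $A_1=N(X)\cap B(O,\lambda)$ and $A_2=N(X)\setminus A_1$. Take a vertex $v$ in the door of $\Omega$, and let
\[Z=B_\Gamma(v,9\rho)\cup\{x\in\Omega:\lev(x)\le\lev(\Omega)+\lambda+1\}.\]
This set is connected and has diameter at most $3\lambda$. It contains $N_\Gamma(\Omega)$, $A_2$ and $N(A_2)\cap X$. Since $X$ is not settled, $A_1$ and $A_2$ are non-empty and $X$ avoids $T$.

Absorb $Z$ into $\cQ_\Omega$, and let $P_1\supseteq B(O,\lambda)$ and $P_2\supseteq Z$ be members of the result. The other members are connected and avoid $N(X)$, so each lies inside or outside $X$. There is a walk from $P_2$ to $P_1$ that avoids $X$: descend the levels from $N_\Gamma(\Omega)$ to $b$, and follow $T$. It gives a $(P_1,P_2)$-path in the torso with no inner member inside $X$. Hence the restriction $\cP$ of this skeleton to $X\cup N(X)$ satisfies the hypotheses of Lemma~\ref{lem:splice}. We insert $\cP$ into $X$ as in Lemma~\ref{lem:splice}(a). The bounds on the members are preserved.

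Each new region $X'$ lies in a region $X''$ of $\cQ_\Omega$. If $X''$ satisfies (a) or (b) of Lemma~\ref{lem:gateskeleton}, then $X'$ is settled by Lemma~\ref{lem:absorb}. Otherwise $X''$ satisfies (c) for a piece $U$. This piece is a gate inside $\Omega$, because $X'\subseteq\Omega$. If $Z$ meets $U$, then it meets the door of $U$. Moreover, all levels in $Z$ are at most $\lev(U)+\lambda$. So $X'$ is pending with the gate $U$.

Each step covers a new vertex, so eventually all regions are settled. Finally, we absorb $B(b,M_1)$ and put $\beta=6\lambda+2M_1$ and $M=4M_1$. Then (a) and (c) hold. A member other than $Q_a$ and $Q_b$ has diameter at most $M_1$ and is at distance more than $M_1$ from $a$ and $b$. This gives (b).
\end{proof}

\subsection{The first skeleton}

We now leave the setting above. Lemma~\ref{lem:shrink} needs two distant terminals that are joined outside their region. The next lemma supplies the first such pair.

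\begin{lemma}\label{lem:start}
Let $\sigma\ge\rho$ be an integer and $t=12n_0\sigma$. Let $G$ be an admissible graph with a layering partition in which some cluster has diameter more than $10t$. Then there are vertices $p,q$ with $d(p,q)>2\sigma$ such that two components of $G-B(\{p,q\},\rho)$ each have neighbours in both $B(p,\rho)$ and $B(q,\rho)$.
\end{lemma}
\begin{proof}
Let $u,u'$ be vertices of one cluster with $d(u,u')>10t$. Let $P$ and $P'$ be geodesics from $u$ and $u'$ to the root, and let $m$ be the vertex of $P$ at distance $t+1$ from $u$. The ball $B(m,t)$ misses $P'$ and all vertices of level at least $\lev(u)$. So both parts of $P-B(m,t)$ lie in one component $Z$ of $G-B(m,t)$.

Contract $Z$ to a vertex $z$. Then $z$ and $P\cap B(m,t)$ form an isometric cycle in the admissible graph $G/Z$. Apply Lemma~\ref{lem:cycle} to it, with $S$ chosen within distance $t/4$ of $m$. We obtain $x,y\in S$ and $p,q$. The vertices $x$ and $y$ lie on different arcs between $p$ and $q$, so $d(p,q)>2\sigma$. We may assume that $p$ lies between $x$ and $y$ on $P$.

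If the ball of radius $\rho$ around $q$ in $G/Z$ avoids $z$, then both balls are balls of $G$. The components containing $x$ and $y$ are then as required.

Otherwise this ball misses $B'=B(m,t-2\rho)$. Then $x$ and $y$ lie in different components of $G[B']-B(p,\rho)$. Mark the edges between $B(p,\rho)$ and the component containing $x$. They form an edge cut of $G[B']$. A cycle of length at most $t$ with a marked edge lies in $B'$, so it has an even number of marked edges. On the other hand, $P\cap B(m,t)$ extends through $Z$ to a cycle with exactly one marked edge.

Let $C$ be a shortest cycle with an odd number of marked edges. Its length exceeds $t$. It is isometric, since a shortcut would split it into two shorter closed walks, one of which has an odd number of marked edges. Applying Lemma~\ref{lem:cycle} to $C$ in $G$ gives the required pair of vertices.
\end{proof}

\subsection{Completion of the proof}

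Let $\cH$ be the set of $3$-connected graphs that are not $K$-fat minors of $G$. Take $\beta$ and $M$ from Lemma~\ref{lem:shrink}, and put
\[R=M+3\beta,\qquad s=2R+10\beta.\]
Let $G$ be $s$-robust. We need a skeleton without regions whose members have diameter at most a constant.

Take $\sigma=10s$ in Lemma~\ref{lem:start}, and fix a layering partition of $G$. If all its clusters have diameter at most $10t$, it is the required partition, since its quotient is a tree. Otherwise the lemma gives $p,q$ with $d(p,q)>20s$. We start with the skeleton $\{B(p,\rho),B(q,\rho)\}$. Every later region $X$ lies in one of its regions, so $p$ and $q$ are always joined by a path in $G-X$.

Call a region $X$ \emph{enclosed} if some ball $B(v,s)$ meets all paths from $X$ to $\{p,q\}$. This holds, for example, if $N(X)\subseteq B(v,s)$. One of $p,q$ is at distance more than $10s$ from $v$, so robustness gives $X\subseteq B(v,10s)$. We maintain the following invariant:
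\begin{quote}
every region is enclosed, or has terminals $A_1$ and $A_2$ of diameter at most $5\beta$ and $\beta$, respectively.
\end{quote}
If a region is enclosed, we make it a new member. The torso stays $\cH$-free by Observation~\ref{obs}(c).

Let $X$ be a region that is not enclosed. Then both terminals are non-empty. Choose $a_i\in A_i$, and put $B_1=B(a_1,5\beta+1)$ and $B_2=B(a_2,\beta+1)$. We have $d(B_1,B_2)>R+r$, since otherwise $N(X)\subseteq B(a_1,s)$. The component of $G-X$ containing $p$ and $q$ meets both terminals, since otherwise $B(a_1,s)$ or $B(a_2,s)$ would enclose $X$.

Contract $B_1$ to a vertex $a$ and $B_2$ to a vertex $b$. Put $X^-=X\setminus(B_1\cup B_2)$. Let $T$ be a shortest $(a,b)$-path avoiding $X^-$; it exists by the previous paragraph. Let $G'$ be the subgraph of the contracted graph induced by $X^-\cup T$. Since $\{a,b\}$ separates $X^-$ from all other vertices, $G'$ is an isometric subgraph. So $G'$ is admissible, and the inner vertices of $T$ have degree two in it.

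Apply Lemma~\ref{lem:shrink} to $G'$. In the resulting skeleton, delete the inner vertices of $T$. Replace $a$ and $b$ by the parts of $B_1$ and $B_2$ that lie in $X\cup N(X)$. This gives a skeleton $\cP$ of $G[X\cup N(X)]$. By Lemma~\ref{lem:shrink}(b), the path $T$ gave a $(Q_a,Q_b)$-path in the torso whose inner members have now been deleted. So Lemma~\ref{lem:splice}(b) applies, and we insert $\cP$ into $X$. No old member changes. The new members have diameter at most $2(R+M)$ in $G'$, and hence at most $2(R+M)+12\beta+4$ in $G$.

It remains to check the invariant for a new region $X'$. If $N(X')$ lies within distance $R+M$ of $a$ in $G'$, then $N(X')\subseteq B(a_1,s)$, and $X'$ is enclosed. Otherwise $X'$ has terminals of diameter at most $\beta$ in $G'$. These avoid $b$ and are at distance at least $R$ from $a$. So their diameter in $G$ is at most $\beta+(2\beta+2)\le5\beta$. It can exceed $\beta$ only for a terminal that lies within distance $2\beta$ of $b$ in $G'$. If this happens for both terminals, then $N(X')\subseteq B(a_2,s)$, and $X'$ is enclosed. Thus the invariant holds.

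Each step covers a new vertex, so we end with a skeleton without regions. This proves Theorem~\ref{thm:partition}.\qed

\section{Proof of Theorem~\ref{thm:main}}

We first remove the assumption of robustness.

\begin{lemma}\label{lem:general}
There is a constant $c$ such that every admissible graph $G$ admits a $(c,c)$-quasi-isometry to an $\cH$-free graph.
\end{lemma}
\begin{proof}
Take $s$ and $\Delta$ from Theorem~\ref{thm:partition}, and consider the $s$-gates of $G$ for some root. For a gate $\Omega$ with core $Y$, let $G_\Omega$ be obtained from $G$ by contracting each component of $G-B(Y,6s)$. This graph is admissible. Each contracted component lies in one piece, so its neighbourhood has diameter at most $21s$. Hence $d_{G_\Omega}\le d_G\le21s\cdot d_{G_\Omega}$ on $Y$.

We claim that $G_\Omega$ is $s$-robust. Let $v$ be one of its vertices. Every vertex is within distance $6s+1$ of $Y$. So it suffices to join any two vertices of $Y$ at distance more than $3s$ from $v$ by a path avoiding $B_{G_\Omega}(v,s)$. If this ball contains a contracted vertex, it misses the connected set $B(Y,4s)$. Otherwise it is a ball of $G$, and Lemma~\ref{lem:gate} applies. This proves the claim.

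By Theorem~\ref{thm:partition}, $G_\Omega$ has a partition into sets of diameter at most $\Delta$ with an $\cH$-free quotient $F_\Omega$. Each vertex $x$ of $G$ lies in the core of exactly one gate $\Omega$. Let $\varphi(x)$ be the vertex of $F_\Omega$ whose part contains $x$. Take the disjoint union of all $F_\Omega$. For each gate $\Omega\ne G$, choose an edge $xy$ of $G$ that leaves $\Omega$, and add the edge $\varphi(x)\varphi(y)$. The added edges are bridges of the resulting graph $F$, so $F$ is $\cH$-free.

An edge of $G$ either lies in one core, or joins the door of a gate to the core of the next larger gate. Since doors have diameter at most $8s$, the map $\varphi$ sends adjacent vertices to vertices at distance at most $16s+3$. Conversely, let $\psi$ send each vertex of $F_\Omega$ to a vertex of the core of $\Omega$ within distance $6s+1$ of its part in $G_\Omega$. Then $\psi$ sends adjacent vertices to vertices at distance at most a constant. Both $\psi\circ\varphi$ and $\varphi\circ\psi$ move each vertex by at most a constant. Hence $\varphi$ is a $(c,c)$-quasi-isometry for some constant $c$.
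\end{proof}

The linear dependence on $K$ comes from the power trick of~\cite{DHIM}. Let $G$ be connected with no $K$-fat $W_k$-minor, and let $\cH$ be the set of $3$-connected graphs that are not $K$-fat minors of $G$. Let $G^K$ be the graph on $V(G)$ in which vertices at distance at most $K$ in $G$ are adjacent.

Given a $3$-fat model in $G^K$, replace each of its edges by a geodesic of $G$. Subgraphs at distance at least $3$ in $G^K$ are at distance more than $2K$ in $G$, and each grows by at most $K/2$. So we obtain a $K$-fat model in $G$. Thus $G^K$ has no $3$-fat minor in $\cH$.

Lemma~\ref{lem:general}, with fatness $3$, gives a $(c,c)$-quasi-isometry from $G^K$ to an $\cH$-free graph $F$, where $c$ depends only on $k$. Since $d_G/K\le d_{G^K}\le d_G$, the same map is a $(cK,c)$-quasi-isometry from $G$ to $F$. This proves Theorem~\ref{thm:main}.\qed

\section{Conclusion}

We have proved the fat minor conjecture for every wheel, and more generally for every set of $3$-connected graphs that contains a wheel. The distortion is linear in $K$. We have not estimated its dependence on $k$.

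Our quasi-isometries are not additive. They also control only $3$-connected minors, because we glue along pairs of vertices. For these two reasons we do not answer the question of Chakraborty and Vax\`es~\cite{CV} on additive distortion for fans. Since a fan is a subgraph of a wheel, Corollary~\ref{cor} does show that the graphs in their question are quasi-isometric to graphs of bounded treewidth.

The smallest $3$-connected graphs that are not wheels are $K_{3,3}$, the triangular prism, and $K_5$ minus an edge. The first is closely tied to the coarse Kuratowski conjecture, and the other two seem the natural next step.

\begin{question}
Does Conjecture~\ref{conj} hold for the triangular prism, and for $K_5$ minus an edge?
\end{question}

Graphs that exclude these minors can contain large wheels, so Lemma~\ref{lem:cycle} would need a replacement.

\end{document}
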